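# Relating Sequent Systems for Gödel-Löb Provability Logic without Permuting Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyon showed that proofs can be translated between six calculi for Gödel-Löb provability logic: the labeled system $\mathsf{G3KGL}$, the tree-hypersequent system $\mathsf{CSGL}^*$, the linear nested system $\mathsf{LNGL}$, the Gentzen system $\mathsf{GL_{seq}}$, and Shamkanov's non-wellfounded and cyclic systems $\mathsf{GL}_\infty$ and $\mathsf{GL_{circ}}$. We give a simpler proof of this theorem. Its difficult direction, from labeled and tree-hypersequent proofs to Gentzen proofs, becomes a single induction on the input proof. We assign a Gentzen sequent to each label and extract a proof of one of the assigned sequents. Our translations between the first four systems use no rule permutations, invertibility, weakening, contraction, cut, or completeness theorem, and they apply to proofs of arbitrary Gentzen sequents.

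## 1 Introduction

Gödel-Löb logic ($\mathsf{GL}$) is the modal logic of formal provability in Peano Arithmetic [15]. It has cut-free calculi in several formalisms. Sambin and Valentini [13] gave a Gentzen system, of which $\mathsf{GL_{seq}}$ is a variant. Negri's $\mathsf{G3KGL}$ [8] and Poggiolesi's $\mathsf{CSGL}^*$ [11] work with graphs and trees of sequents, respectively. Shamkanov's $\mathsf{GL}_\infty$ and $\mathsf{GL_{circ}}$ [14] keep ordinary sequents but admit infinite and cyclic proofs. The Gentzen and labeled calculi have recently been mechanized in Lean [12].

Completeness theorems show that these systems prove the same formulae, but do not explain how a proof in one becomes a proof in another. Goré and Ramanayake [2] gave such transformations between the labeled and tree-hypersequent systems, and Shamkanov [14] related the other three. Lyon [6] connected the two groups, introducing along the way a calculus $\mathsf{LNGL}$ of linear nested sequents in the sense of Lellmann [5]. His six-way correspondence is the theorem we reprove (Theorem 13).

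The obstacle is that a labeled proof may create a new label and later resume work at an old one, whereas the Gentzen modal rule discards the old context for good. Lyon overcomes this in five stages:

1. eliminate the transitivity rule, by [2];
2. permute the proof into *end-active* form, using height-preserving invertibility;
3. prune the trees in the proof to lines;
4. permute again to collect the modal inferences into blocks;
5. translate the blocks into Gentzen inferences.

The earlier translations of nested systems by Pimentel [9] and by Pimentel, Ramanayake, and Lellmann [10] also reorder inferences. More recently, Lyon and Taher [7] obtained linear proofs of valid formulae by a proof search justified through counter-models, rather than by transforming a given proof.

We replace all five stages by one lemma (Lemma 7). Each label is assigned a Gentzen sequent in which all propositional case distinctions have already been made. When the input proof returns to an old label, the assigned sequent tells us which premise to follow, so nothing needs reordering. Only the right rule for $\Box$ requires a construction.

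The ingredients have precedents. Our assigned sequents play the role of Hintikka sets, and we relate them as saturated sequents are related in completeness proofs for $\mathsf{GL}$ (cf. [1, 13]). Obtaining a proof transformation by running a soundness argument over syntactic objects is the idea of normalization by evaluation; see Herbelin and Lee [3] and Ilik, Lee, and Herbelin [4]. The conclusion of our lemma, that *some* assigned sequent has a proof, resembles Pimentel's selection of a provable nesting [9] and Lyon's selection of a provable path [6]. Our contribution is the invariant that allows this selection to be made on an arbitrary proof. The converse translations are routine simulations (cf. [5, 6]), and we claim no novelty for them.

**Outline of Paper.** Sections 2 and 3 fix the calculi, following [6]. Section 4 turns labeled and tree sequent proofs into Gentzen proofs. Section 5 supplies the remaining arrows of Figure 1 and derives the correspondence theorem. Section 6 comments on proof size.

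$$
\begin{gathered}
\mathsf{GL_{seq}}\xrightarrow{\text{Thm. 11}}\mathsf{LNGL}\xrightarrow{\text{Obs. 3}}\mathsf{CSGL}^*\xrightarrow{\text{Thm. 8}}\mathsf{GL_{seq}}\\
\mathsf{GL_{seq}}\xrightarrow{\text{Thm. 12}}\mathsf{G3KGL}\xrightarrow{\text{Thm. 8}}\mathsf{GL_{seq}}\\
\mathsf{GL}_\infty\overset{[14]}{\longleftrightarrow}\mathsf{GL_{seq}}\overset{[14]}{\longleftrightarrow}\mathsf{GL_{circ}}
\end{gathered}
$$

**Figure 1.** The transformations. As in [6], the last row is quoted from Shamkanov. All other arrows are proved below.

## 2 Gödel-Löb Provability Logic and Gentzen Sequents

Formulae are given by $\varphi ::= p \mid \neg\varphi \mid \varphi\lor\varphi \mid \Box\varphi$, where $p$ is an atom. A formula $\Box\varphi$ is called *boxed*. A *(Gentzen) sequent* $\Gamma\vdash\Delta$ is a pair of finite multisets of formulae, and $\Box\Theta$ is the result of prefixing $\Box$ to each member of $\Theta$. The calculus $\mathsf{GL_{seq}}$ has the rules

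$$
\frac{}{\Gamma,\varphi\vdash\varphi,\Delta}\,\mathsf{id}
\qquad
\frac{\Box\Theta,\Theta,\Box\varphi\vdash\varphi}{\Sigma,\Box\Theta\vdash\Box\varphi,\Pi}\,\Box_{\mathsf{GL}}
$$

and the four *local rules*

$$
\frac{\Gamma\vdash\varphi,\Delta}{\Gamma,\neg\varphi\vdash\Delta}\,\neg\mathsf L
\qquad
\frac{\Gamma,\varphi\vdash\Delta}{\Gamma\vdash\neg\varphi,\Delta}\,\neg\mathsf R
\qquad
\frac{\Gamma,\varphi\vdash\Delta\quad\Gamma,\psi\vdash\Delta}{\Gamma,\varphi\lor\psi\vdash\Delta}\,{\lor}\mathsf L
\qquad
\frac{\Gamma\vdash\varphi,\psi,\Delta}{\Gamma\vdash\varphi\lor\psi,\Delta}\,{\lor}\mathsf R.
$$

A *derivation* is a tree built from rule instances. Unless stated otherwise, a *proof* is a finite derivation whose leaves are all *initial*, that is, instances of rules without premises. A formula $\varphi$ is *valid* iff it holds in every transitive, conversely wellfounded Kripke model. This is the case iff $\vdash\varphi$ is provable in $\mathsf{GL_{seq}}$ [13], a fact that none of our transformations uses.

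Deleting $\Box\varphi$ from the premise of $\Box_{\mathsf{GL}}$ gives a calculus for $\mathsf{K4}$. A $\mathsf{GL}_\infty$ proof is a possibly infinite derivation in that calculus with only initial leaves. A $\mathsf{GL_{circ}}$ proof is a finite derivation in that calculus in which every non-initial leaf is linked to a node strictly below it carrying the same sequent. We quote Shamkanov's theorem in the two-sided notation of [6].

**Theorem 1 ([14]).** *A proof of $\Gamma\vdash\Delta$ in any of $\mathsf{GL_{seq}}$, $\mathsf{GL}_\infty$, and $\mathsf{GL_{circ}}$ can be transformed into a proof of $\Gamma\vdash\Delta$ in each of the other two.*

## 3 Labeled, Tree, and Linear Nested Sequent Systems

### 3.1 Labeled and Tree Sequents

A *labeled sequent* $\mathcal R,\Gamma\vdash\Delta$ consists of a finite set $\mathcal R$ of relational atoms $xRy$ and finite multisets $\Gamma,\Delta$ of labeled formulae $x:\varphi$. Its *$x$-component* is the Gentzen sequent formed by the formulae labeled $x$. For a multiset $\Sigma$ of formulae, $x:\Sigma$ is the result of labeling each member with $x$.

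The calculus $\mathsf{G3KGL}$ has the four local rules, each acting on one component and leaving the rest of the sequent unchanged, together with the rules below. In $\Box\mathsf R$, the label $y$ must be *fresh*, that is, absent from the conclusion.

$$
\frac{}{\mathcal R,\Gamma,x:p\vdash x:p,\Delta}\,\mathsf{id}
\qquad
\frac{}{\mathcal R,xRx,\Gamma\vdash\Delta}\,\mathsf{ir}
\qquad
\frac{\mathcal R,xRy,yRz,xRz,\Gamma\vdash\Delta}{\mathcal R,xRy,yRz,\Gamma\vdash\Delta}\,\mathsf{tr}
$$

$$
\frac{\mathcal R,xRy,\Gamma,x:\Box\varphi,y:\varphi\vdash\Delta}{\mathcal R,xRy,\Gamma,x:\Box\varphi\vdash\Delta}\,\Box\mathsf L
\qquad
\frac{\mathcal R,xRy,\Gamma,y:\Box\varphi\vdash y:\varphi,\Delta}{\mathcal R,\Gamma\vdash x:\Box\varphi,\Delta}\,\Box\mathsf R
$$

A labeled sequent is *acyclic* iff $\mathcal R$ has no directed cycle. It is a *tree sequent* iff $\mathcal R$ forms a rooted tree on the labels of the sequent. Tree sequents are a notation for tree-hypersequents [2]. The calculus $\mathsf{CSGL}^*$ operates on tree sequents, and its rules are those of $\mathsf{G3KGL}$ with $\mathsf{ir}$ and $\mathsf{tr}$ replaced by

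$$
\frac{\mathcal R,xRy,\Gamma,x:\Box\varphi,y:\Box\varphi\vdash\Delta}{\mathcal R,xRy,\Gamma,x:\Box\varphi\vdash\Delta}\,\mathsf{4L}.
$$

Read bottom-up, only two rules add an edge: $\mathsf{tr}$ adds one parallel to an existing path, and $\Box\mathsf R$ adds one leading to a fresh label. This gives the following (cf. [2]).

**Observation 2.** *If the conclusion of one of these rules is acyclic, then so are its premises.*

### 3.2 Linear Nested Sequents

A *linear nested sequent* is a nonempty list $S_1/\!/\cdots/\!/S_n$ of Gentzen sequents. We write $\mathcal G$ for a possibly empty prefix of such a list. The calculus $\mathsf{LNGL}$ [6] has the initial sequents $\mathcal G/\!/\Gamma,p\vdash p,\Delta$, the four local rules acting on the last component, and the rules

$$
\frac{\mathcal G/\!/\Gamma,\Box\varphi\vdash\Delta/\!/\Sigma,\Box\varphi\vdash\Pi}{\mathcal G/\!/\Gamma,\Box\varphi\vdash\Delta/\!/\Sigma\vdash\Pi}\,\mathsf{4L}
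\qquad
\frac{\mathcal G/\!/\Gamma,\Box\varphi\vdash\Delta/\!/\Sigma,\varphi\vdash\Pi}{\mathcal G/\!/\Gamma,\Box\varphi\vdash\Delta/\!/\Sigma\vdash\Pi}\,\Box\mathsf L
\qquad
\frac{\mathcal G/\!/\Gamma\vdash\Delta/\!/\Box\varphi\vdash\varphi}{\mathcal G/\!/\Gamma\vdash\Box\varphi,\Delta}\,\Box\mathsf R.
$$

Fix distinct labels $x_1=x,x_2,\ldots$, label the $i$-th component with $x_i$, and join consecutive components by $x_iRx_{i+1}$. Every $\mathsf{LNGL}$ inference then becomes a $\mathsf{CSGL}^*$ inference by the rule of the same name.

**Observation 3.** *Up to notation, an $\mathsf{LNGL}$ proof of $\Gamma\vdash\Delta$ is a $\mathsf{CSGL}^*$ proof of $x:\Gamma\vdash x:\Delta$.*

## 4 Extracting Gentzen Proofs from Labeled Proofs

We first describe the sequents that will be assigned to labels.

**Definition 4 (Refinement).** A Gentzen sequent $C=(\Sigma\vdash\Pi)$ is *reduced* iff it contains only atoms and boxed formulae. For reduced $C$, we define sets of formulae $C^+$ and $C^-$, which may overlap, by recursion:

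| $\varphi$ | $\varphi\in C^+$ iff | $\varphi\in C^-$ iff |
|---|---|---|
| atomic or boxed | $\varphi\in\Sigma$ | $\varphi\in\Pi$ |
| $\neg\psi$ | $\psi\in C^-$ | $\psi\in C^+$ |
| $\psi\lor\chi$ | $\psi\in C^+$ or $\chi\in C^+$ | $\psi\in C^-$ and $\chi\in C^-$ |

We say that $C$ *refines* $\Gamma\vdash\Delta$ iff all members of $\Gamma$ lie in $C^+$ and all members of $\Delta$ lie in $C^-$.

**Lemma 5.**

1. *A reduced sequent refines the conclusion of a local inference iff it refines at least one premise.*
2. *Every Gentzen sequent $S$ has a finite derivation by local rules whose leaves are reduced and refine $S$. We call it a* decomposition *of $S$.*

*Proof.* For $\neg\mathsf L$, $\neg\mathsf R$, ${\lor}\mathsf L$, and ${\lor}\mathsf R$, claim (1) is the corresponding entry in the last two rows of the table. For (2), apply local rules bottom-up to $S$ for as long as possible. This terminates because each premise has fewer connectives than its conclusion, and the resulting leaves are reduced. Each leaf refines itself and hence, by (1), every sequent below it. ∎

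**Definition 6 (Assignment).** An *assignment* for a labeled sequent $\mathcal R,\Gamma\vdash\Delta$ is a map $\mu$ from its labels to reduced sequents such that:

- **(A1)** for every label $x$, the sequent $\mu(x)$ refines the $x$-component;
- **(A2)** if $xRy\in\mathcal R$ and $\Box\psi\in\mu(x)^+$, then both $\psi$ and $\Box\psi$ lie in $\mu(y)^+$.

**Lemma 7 (Extraction).** *Given a $\mathsf{G3KGL}$ or $\mathsf{CSGL}^*$ proof $\pi$ of an acyclic sequent, and an assignment $\mu$ for that sequent, one can construct a label $z$ of the sequent and a $\mathsf{GL_{seq}}$ proof of $\mu(z)$.*

*Proof.* We argue by induction on $\pi$, for all $\mu$ simultaneously. By acyclicity the last rule is not $\mathsf{ir}$, and by Observation 2 the induction hypothesis (IH) is available for its premises.

*Base case.* If $\pi$ is an instance of $\mathsf{id}$ on $x:p$, then by (A1) the atom $p$ occurs on both sides of $\mu(x)$. Thus $\mu(x)$ is an instance of $\mathsf{id}$.

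*Rules other than $\Box\mathsf R$.* The premises have the same labels as the conclusion. It suffices to check that $\mu$ is an assignment for one premise, since IH then gives the result.

- For a local rule acting at $x$, Lemma 5(1) shows that $\mu(x)$ refines the $x$-component of some premise. Nothing else changes.
- For $\Box\mathsf L$ and $\mathsf{4L}$, we have $\Box\varphi\in\mu(x)^+$ by (A1), so $\varphi,\Box\varphi\in\mu(y)^+$ by (A2). Hence (A1) holds for the premise.
- For $\mathsf{tr}$, if $\Box\psi\in\mu(x)^+$, then (A2) gives first $\Box\psi\in\mu(y)^+$ and then $\psi,\Box\psi\in\mu(z)^+$. Hence (A2) holds for the new atom $xRz$.

*The rule $\Box\mathsf R$.* Let $x:\Box\varphi$ be principal and let $y$ be the fresh label. Let $\Theta$ be the finite set of all $\psi$ with $\Box\psi\in\mu(x)^+$. Since $\Box\varphi\in\mu(x)^-$ by (A1), the sequent $\mu(x)$ has the form $\Sigma,\Box\Theta\vdash\Box\varphi,\Pi$. It therefore follows by $\Box_{\mathsf{GL}}$ from

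$$P:=(\Box\Theta,\Theta,\Box\varphi\vdash\varphi).$$

Let $D_1,\dots,D_k$ be the leaves of a decomposition of $P$, and let $\mu_i$ extend $\mu$ by $y\mapsto D_i$.

Each $\mu_i$ is an assignment for the premise of $\Box\mathsf R$. Indeed, as $y$ is fresh, the only new requirements are (A1) for the $y$-component $\Box\varphi\vdash\varphi$ and (A2) for $xRy$. Together they say exactly that $D_i$ refines $P$.

For each $i$, IH now gives a label $z_i$ and a proof of $\mu_i(z_i)$. If some $z_i$ differs from $y$, then it is a label of the conclusion and $\mu_i(z_i)=\mu(z_i)$, so we return that label and proof. Otherwise we have proofs of all of $D_1,\dots,D_k$. Placing them on top of the decomposition proves $P$, and one application of $\Box_{\mathsf{GL}}$ proves $\mu(x)$. ∎

**Theorem 8.** *Every $\mathsf{G3KGL}$ or $\mathsf{CSGL}^*$ proof of $x:\Gamma\vdash x:\Delta$ can be transformed into a $\mathsf{GL_{seq}}$ proof of $\Gamma\vdash\Delta$.*

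*Proof.* Take a decomposition of $\Gamma\vdash\Delta$. For each leaf $D$, the map $x\mapsto D$ is an assignment for $x:\Gamma\vdash x:\Delta$. Since $x$ is the only label, Lemma 7 yields a proof of $D$. Place these proofs on top of the decomposition. ∎

**Example 9.** A labeled proof of $x:\Box p\lor\Box q\vdash x:\Box(p\lor q)$ may, bottom-up, create $y$ by $\Box\mathsf R$, apply ${\lor}\mathsf R$ at $y$, and only then apply ${\lor}\mathsf L$ at $x$, closing each branch with $\Box\mathsf L$ and $\mathsf{id}$. Theorem 8 traverses this proof twice. With $\mu(x)=(\Box p\vdash\Box(p\lor q))$, the $\Box\mathsf R$ step assigns $\Box p,p,\Box(p\lor q)\vdash p,q$ to $y$. At ${\lor}\mathsf L$ we follow the left premise, and its initial sequent proves the sequent assigned to $y$. With $\Box q$ in place of $\Box p$, we follow the right premise. In the output, ${\lor}\mathsf L$ thus stands below two copies of the modal inference.

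**Remark 10.** The transformation is a structural recursion on $\pi$ and never tests a sequent for provability. Every $\mathsf{id}$ or $\Box_{\mathsf{GL}}$ inference of the output comes from an $\mathsf{id}$ or $\Box\mathsf R$ inference of $\pi$ with the same principal formula.

The same can be arranged for local inferences. In Definition 4 and in decompositions, treat a negation or disjunction as an atom on the left (right) if it is never principal on the left (right) in $\pi$. Lemma 5 then holds for the remaining local inferences, which include all those of $\pi$, and the other proofs are unchanged.

## 5 Gentzen Proofs and Correspondences

### 5.1 Simulating Gentzen Proofs

We may assume that a $\mathsf{GL_{seq}}$ proof uses $\mathsf{id}$ only on atoms. This follows by induction on the principal formula. An instance on $\neg\psi$ or $\psi\lor\chi$ is derived from instances on the immediate subformulae by the two rules for that connective. An instance on $\Box\psi$ is derived by $\Box_{\mathsf{GL}}$ from $\Box\psi,\psi,\Box\psi\vdash\psi$.

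**Theorem 11.** *Every $\mathsf{GL_{seq}}$ proof of $\Gamma\vdash\Delta$ can be transformed into an $\mathsf{LNGL}$ proof of $\Gamma\vdash\Delta$.*

*Proof.* By induction on the given proof, we prove $\mathcal G/\!/\Gamma\vdash\Delta$ for every prefix $\mathcal G$. Initial sequents and local inferences are copied in the last component. An instance of $\Box_{\mathsf{GL}}$ becomes the derivation below, where a star indicates one application for each member of $\Theta$. The top sequent is provable by IH.

$$
\dfrac{\dfrac{\dfrac{\mathcal G/\!/\Sigma,\Box\Theta\vdash\Pi/\!/\Box\Theta,\Theta,\Box\varphi\vdash\varphi}{\mathcal G/\!/\Sigma,\Box\Theta\vdash\Pi/\!/\Box\Theta,\Box\varphi\vdash\varphi}\,\Box\mathsf L^*}{\mathcal G/\!/\Sigma,\Box\Theta\vdash\Pi/\!/\Box\varphi\vdash\varphi}\,\mathsf{4L}^*}{\mathcal G/\!/\Sigma,\Box\Theta\vdash\Box\varphi,\Pi}\,\Box\mathsf R
$$

Taking $\mathcal G$ empty gives the theorem. ∎

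Since $\mathsf{G3KGL}$ lacks $\mathsf{4L}$, the next simulation leaves boxed formulae at the labels where they first appear.

**Theorem 12.** *Every $\mathsf{GL_{seq}}$ proof of $\Gamma\vdash\Delta$ can be transformed into a $\mathsf{G3KGL}$ proof of $x:\Gamma\vdash x:\Delta$.*

*Proof.* Say that a labeled sequent *displays* $\Gamma\vdash\Delta$ at $x$ iff it has the form $\mathcal R,\Gamma',x:\Gamma\vdash x:\Delta,\Delta'$, except that each boxed member of $\Gamma$ may carry, instead of $x$, some label $z$ with $zRx\in\mathcal R$. By induction on the given proof, we prove every labeled sequent that displays its conclusion at some label $x$.

For atomic $\mathsf{id}$ and the local rules, the principal formulae are not boxed and so carry the label $x$. The same rule therefore applies at $x$. Its premises, if any, display the Gentzen premises at $x$, and IH applies.

Suppose the last rule is $\Box_{\mathsf{GL}}$, with conclusion $\Sigma,\Box\Theta\vdash\Box\varphi,\Pi$. Apply $\Box\mathsf R$ bottom-up to $x:\Box\varphi$ with a fresh label $y$. Each member $\Box\psi$ of $\Box\Theta$ occurs as $z:\Box\psi$ with $z=x$ or $zRx\in\mathcal R$. So $zRy$ is either present or can be added by $\mathsf{tr}$, after which $\Box\mathsf L$ adds $y:\psi$. Once this is done for all members, the sequent displays $\Box\Theta,\Theta,\Box\varphi\vdash\varphi$ at $y$, and IH applies. ∎

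### 5.2 The Six-Way Correspondence

In $\mathsf{G3KGL}$ and $\mathsf{CSGL}^*$, a proof of a Gentzen sequent $\Gamma\vdash\Delta$ means a proof of $x:\Gamma\vdash x:\Delta$. Proofs of a formula $\varphi$ are the special case $\vdash\varphi$.

**Theorem 13.** *A proof of a Gentzen sequent in any of $\mathsf{G3KGL}$, $\mathsf{CSGL}^*$, $\mathsf{LNGL}$, $\mathsf{GL_{seq}}$, $\mathsf{GL}_\infty$, and $\mathsf{GL_{circ}}$ can be syntactically transformed into a proof of that sequent in each of the others.*

*Proof.* It suffices to translate each system to and from $\mathsf{GL_{seq}}$. For $\mathsf{G3KGL}$, use Theorems 8 and 12. For $\mathsf{LNGL}$ and $\mathsf{CSGL}^*$, use the cycle formed by Theorem 11, Observation 3, and Theorem 8. For $\mathsf{GL}_\infty$ and $\mathsf{GL_{circ}}$, use Theorem 1. ∎

The special forms of proof through which Lyon's argument passes now follow as consequences. A $\mathsf{CSGL}^*$ proof is *end-active* iff $\mathsf{id}$ and the local rules act only at leaves, and $\Box\mathsf L$ and $\mathsf{4L}$ act only from labels all of whose children are leaves. An $\mathsf{LNGL}$ proof is in *normal form* iff, going up from each $\Box\mathsf R$ to the next $\Box\mathsf R$ or initial sequent, one meets first $\mathsf{4L}$ inferences, then $\Box\mathsf L$ inferences, and then local inferences.

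**Corollary 14.** *A proof of a Gentzen sequent in any of the six systems can be transformed into a normal form $\mathsf{LNGL}$ proof and into an end-active $\mathsf{CSGL}^*$ proof. Moreover, $\varphi$ is valid iff $\vdash\varphi$ is provable in $\mathsf{LNGL}$.*

*Proof.* Translate into $\mathsf{GL_{seq}}$ and apply Theorem 11, whose output is in normal form by construction. Read as a $\mathsf{CSGL}^*$ proof, it is end-active, since its trees are lines and the last component is the leaf. The final claim follows from Theorem 13 and the soundness and completeness of $\mathsf{GL_{seq}}$. ∎

## 6 Concluding Remarks

Decompositions can be exponentially large, but no translation into $\mathsf{GL_{seq}}$ can avoid such growth. With $\land$ defined as usual, put $\chi_n:=\bigwedge_{i=1}^n(p_i\lor q_i)$ and consider

$$\Box p_1\lor\Box q_1,\ \dots,\ \Box p_n\lor\Box q_n\vdash\Box\chi_n .$$

This sequent has a labeled proof with $O(n)$ inferences: apply $\Box\mathsf R$, split the conjunction, and treat the $i$-th conjunct as in Example 9, using only the $i$-th assumption.

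In $\mathsf{GL_{seq}}$, consider a sequent obtained from it by splitting some of the assumptions but not the $i$-th. This sequent is not initial, and only ${\lor}\mathsf L$ and $\Box_{\mathsf{GL}}$ apply to it. The premise of $\Box_{\mathsf{GL}}$ would be $\Box\Theta,\Theta,\Box\chi_n\vdash\chi_n$, where $\Theta$ consists of atoms other than $p_i$ and $q_i$. That premise is unprovable, since it fails at a world with no successors where exactly the atoms in $\Theta$ hold. Hence every branch must split all $n$ assumptions, and every Gentzen proof has at least $2^n$ leaves.

Lemma 7 depends on $\mathsf{GL}$ in only two ways. Condition (A2) absorbs $\Box\mathsf L$, $\mathsf{4L}$, and $\mathsf{tr}$, and the requirements on a fresh label match the premise of the Gentzen modal rule. We leave open which other labeled and nested calculi admit a condition with these two properties.

## References

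1. A. Avron. On modal systems having arithmetical interpretations. *Journal of Symbolic Logic* 49(3):935–942, 1984.
2. R. Goré and R. Ramanayake. Labelled tree sequents, tree hypersequents and nested (deep) sequents. In *Advances in Modal Logic 9*, 279–299, 2012.
3. H. Herbelin and G. Lee. Forcing-based cut-elimination for Gentzen-style intuitionistic sequent calculus. In *Logic, Language, Information and Computation (WoLLIC 2009)*, Springer, 2009.
4. D. Ilik, G. Lee, and H. Herbelin. Kripke models for classical logic. *Annals of Pure and Applied Logic* 161(11):1367–1378, 2010.
5. B. Lellmann. Linear nested sequents, 2-sequents and hypersequents. In *TABLEAUX 2015*, LNCS 9323, 135–150, 2015.
6. T. S. Lyon. Unifying sequent systems for Gödel-Löb provability logic via syntactic transformations. In *CSL 2025*, LIPIcs 326, article 42, 2025. We use the formulation of the calculi in arXiv:2410.24053.
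7. T. S. Lyon and O. Y. A. A. Taher. Optimizing proof-search via linearization for Gödel-Löb logic with tree-hypersequents. arXiv:2606.03484, 2026.
8. S. Negri. Proof analysis in modal logic. *Journal of Philosophical Logic* 34(5):507–544, 2005.
9. E. Pimentel. Proof systems: from nestings to sequents and back. arXiv:1802.04704, 2018.
10. E. Pimentel, R. Ramanayake, and B. Lellmann. Sequentialising nested systems. In *TABLEAUX 2019*, LNCS 11714, 147–165, 2019.
11. F. Poggiolesi. A purely syntactic and cut-free sequent calculus for the modal logic of provability. *Review of Symbolic Logic* 2(4):593–611, 2009.
12. S. Saitou and M. Noguchi. Mechanizing Gödel's incompleteness theorems and provability logic. arXiv:2609.13780, 2026.
13. G. Sambin and S. Valentini. The modal logic of provability. The sequential approach. *Journal of Philosophical Logic* 11(3):311–342, 1982.
14. D. S. Shamkanov. Circular proofs for the Gödel-Löb provability logic. *Mathematical Notes* 96(3):575–585, 2014.
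15. R. M. Solovay. Provability interpretations of modal logic. *Israel Journal of Mathematics* 25(3):287–304, 1976.
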